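\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\BC}{H^{1,1}_{\rm BC}}
\newcommand{\NA}{\overline{\rm NA}}

\begin{document}
\title{Extremal Contractions of K\"ahler Varieties and Seshadri Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon, Li and Xie that the target of a flipping or divisorial contraction of a compact K\"ahler generalized klt pair is K\"ahler. The proof does not use the minimal model program, the K\"ahler cone theorem or Ou's uniruledness criterion. Its main step is a bound for Seshadri constants, obtained by solving a Monge--Amp\`ere equation on the blow-up of a moving point.
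\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The minimal model program simplifies a compact K\"ahler variety by contracting extremal rays, and it can only continue if the target of each contraction is K\"ahler. For projective varieties the corresponding fact comes from the base point free theorem. In the K\"ahler case the supporting class of the ray need not come from a line bundle, so another argument is needed. Threefolds were treated in \cite{HP16,CHP16,DHY23}, and Hacon, Li and Xie settled all dimensions \cite[Theorem 1.2]{HLX26}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{t-main}
Let $f:X\to Z$ be the flipping or divisorial contraction of an extremal ray $\Gamma$ of a compact K\"ahler generalized klt pair $(X,B+\bbeta)$. Then $Z$ is K\"ahler.
\end{theorem}

In \cite{HLX26} the variety $X$ is also strongly $\Q$-factorial, which we do not need. The proof given there constructs global $\Q$-factorializations and dlt models and runs several minimal model programs \cite{BCHM10,Fuj22}. It also relies on the rational connectedness results of \cite{HM07}, the null locus and positivity theorems of \cite{HP24}, the results on NQC classes in \cite{HX26}, and the theorems of Ou \cite{Ou25} and Cao--H\"oring \cite{CH20}. We use none of these. The main results we quote are listed in \S\ref{s-quoted}. The transcendental base point free theorem of \cite{HX26} does not offer an independent proof, since it is built on \cite{HLX26}.

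Theorem \ref{t-main} follows from the next criterion. It takes the place of \cite[Theorem 4.3]{HLX26}, and does not require $\alpha$ to be big or NQC.

\begin{theorem}\label{t-criterion}
Let $\pi:Y\to Z$ be a bimeromorphic morphism from a compact K\"ahler manifold to a normal variety. Let $\Delta$ be an snc $\R$-divisor on $Y$ with coefficients $<1$ and $\pi_*\Delta\ge0$. Let $\alpha,\eta\in\BC(Z)$ be nef classes such that
\[\pi^*(\alpha-\eta)-K_Y-\Delta\]
is K\"ahler. If $\alpha$ is not K\"ahler, then $Z$ contains a rational curve $C$ with $\alpha\cdot C=0$ and $\eta\cdot C\le2\dim Z$.
\end{theorem}

Instead of a uniruledness criterion we use the following bound. Here $E_x$ is the exceptional divisor of the blow-up of a point $x$.

\begin{theorem}\label{t-seshadri}
Let $\omega$ be a K\"ahler class on a compact manifold $V$ of dimension $n\ge1$. If $\omega-E_x$ is K\"ahler for some $x\in V$, then $K_V+(n+1)\omega$ is pseudo-effective.
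\end{theorem}

For an ample line bundle, this comes from the determinants of its jet bundles, cf.\ \cite{BS09}. The general statement also follows from a much stronger recent theorem of Li, Sun, Wang and Zhou \cite[Theorem 1.3]{LSWZ26}, who construct rational curves from holomorphic discs. Our proof is a direct computation.

\subsection{Strategy of the proof}
If $\alpha$ is not K\"ahler, then it fails to be big on some subvariety $V_0$. As in \cite{CH20,HP24,HLX26}, we look for a subvariety $V$ on which $\alpha$ is not big and on which Kawamata's subadjunction \cite{Kaw98} holds. We find it by cutting $Z$ down towards $V_0$ with the Kawamata--Shokurov method, in a form close to Ambro's quasi-log structures \cite{Amb03}. Each cut is a restriction to a smooth divisor in a manifold, so no dlt model is needed and no current has to be extended from a subvariety. On a resolution $V'$ of $V$, the class $s\alpha-K_{V'}$ is then big for some $s$, up to exceptional divisors.

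Suppose that $\alpha$ vanishes on no subvariety of $V$. Then for an arbitrarily small K\"ahler class $\omega$ on $V'$, the Seshadri constant of $\omega+t\alpha$ at a general point tends to infinity with $t$. By Theorem \ref{t-seshadri}, $K_{V'}+\omega+t\alpha$ is pseudo-effective for $t\gg0$. Adding the two classes shows that $\alpha$ is big on $V$, a contradiction. Hence $\alpha$ vanishes on some subvariety. Cutting down towards that subvariety, we reach a projective $V'$ on which $\alpha=0$, and there we find the required curve.

\subsection{Organization of the paper}
Section 2 fixes conventions and states the quoted results. Theorem \ref{t-seshadri} is proved in Section 3, and subadjunction in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{t-criterion} and \ref{t-main}.

\section{Preliminaries}

Varieties are reduced, irreducible and compact, and \emph{subvarieties have positive dimension}. An $\R$-divisor is snc if its support has simple normal crossings. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and often use the same symbol for a class and its pull-backs.

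\subsection{Quoted results}\label{s-quoted}
Besides resolution of singularities and basic pluripotential theory, our main tools are the following. All manifolds in this list are compact K\"ahler.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \cite{Aub78,Yau78}. Let $\theta$ be a smooth form in a K\"ahler class on an $n$-fold and $\mu$ a smooth volume form. The equation $(\theta+dd^c\varphi)^n=e^\varphi\mu$ has a unique smooth solution with $\theta+dd^c\varphi>0$. By the implicit function theorem it varies smoothly in smooth families. If $\int\mu=\int\theta^n$, then $(\theta+dd^c\varphi)^n=\mu$ also has a smooth solution with $\theta+dd^c\varphi>0$.

\item \cite{Dem92}. A big class contains a K\"ahler current which is smooth outside a proper analytic subset and has logarithmic poles along it. This subset can be replaced by any larger proper analytic subset, by \cite[Lemma 2.1]{DP04}. After blowing up, the class is the sum of a nef class and an effective $\R$-divisor.

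\item \cite[Corollary 0.3, Theorem 0.8]{DP04}. A class $\alpha$ is nef if and only if $\int_W\alpha\wedge\omega^{\dim W-1}\ge0$ for all subvarieties $W$ and K\"ahler forms $\omega$. Given a smooth family and a $(1,1)$-class on its total space, the set of parameters where the class is K\"ahler on the fiber is open. If it is non-empty, its complement lies in a countable union of proper analytic subsets.

\item \cite[Theorem 3.7]{Nak87}. Let $g$ be a projective morphism from a manifold $Y$ to a variety, and $\Delta$ an snc $\R$-divisor with $-(K_Y+\Delta)$ relatively ample. Then $R^1g_*\OO_Y(-\lfloor\Delta\rfloor)=0$.

\item \cite{PT18}, \cite[Theorem 21.1]{HPS18}. Let $g:Y\to V$ be a projective surjective morphism of manifolds and $\theta$ a smooth closed real $(1,1)$-form on $V$. Let $L$ be a line bundle on $Y$ with a singular metric of curvature $\ge g^*\theta$ and trivial multiplier ideal. If $\mathcal G=g_*(K_{Y/V}\otimes L)$ has rank one, then $c_1(\mathcal G^{**})-[\theta]$ is pseudo-effective. (The cited theorem says that the $L^2$ metric on $\mathcal G$ is semipositive when $\theta=0$, and it allows a non-compact base. Apply it over balls on which $\theta$ has a potential.)

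\item \cite[Theorem 0.2]{BDPP13}, \cite[Theorem II.5.8]{Kol96}. On a projective manifold $V$, a $\Q$-divisor which is not pseudo-effective is negative on some covering family of curves. If $M$ is a nef $\R$-divisor and $C$ is a curve with $K_V\cdot C<0$, then every point of $C$ lies on a rational curve $R$ with $M\cdot R\le2\dim V\cdot(M\cdot C)/(-K_V\cdot C)$.
\end{enumerate}

\subsection{Positivity of Bott--Chern classes}
Let $Z$ be a normal variety in Fujiki's class $\mathcal C$. We have $\BC(Z)=H^1(Z,\mathcal H_Z)$, where $\mathcal H_Z$ is the sheaf of real parts of holomorphic functions. Its elements are represented by forms with smooth local potentials.

Every subvariety $V\subset Z$ has a \emph{model}, by which we mean a bimeromorphic morphism $V'\to V$ from a compact K\"ahler manifold \cite{Var89}. For $\alpha\in\BC(Z)$, we say that $\alpha|_V$ is big, or zero, if this is true of its pull-back to a model. The choice of model is irrelevant. We call $\alpha$ nef if it is nef on a model of $Z$. By (C) and integration along fibers, it is then nef on every compact K\"ahler manifold mapping to $Z$.

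The next lemma is the gluing argument of Demailly and P\u aun, cf.\ \cite[Proposition 0.5]{DP04}.

\begin{lemma}\label{l-glue}
Let $\xi,\alpha\in\BC(Z)$ with $\alpha$ nef.
\begin{enumerate}
\item If $\xi$ is big on every subvariety, then $\xi$ is K\"ahler.
\item If on each subvariety $\xi+t\alpha$ is big for some $t$, then $\xi+t\alpha$ is K\"ahler for $t\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a smooth representative $\xi$. We show by Noetherian induction that for every closed analytic set $A\subset Z$ there is a smooth $\phi$ with $\xi+dd^c\phi>0$ on a neighborhood of $A$ in $Z$. This is clear if $A$ is finite. Otherwise apply (B) on a model of a positive dimensional component of $A$. We get a closed analytic set $A'\subsetneq A$ such that $A\setminus A'$ is smooth, and a smooth function $\psi$ on $A\setminus A'$ with $\xi+dd^c\psi>0$ which tends to $-\infty$ at $A'$.

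Let $\phi'$ be the function given by induction near $A'$. For $m\gg0$, a regularized maximum of $\psi$ and $\phi'-m$ patches with $\psi$ to a function on $A$. This function equals $\phi'-m$ near $A'$ and is strictly $\xi$-psh on $A\setminus A'$. Extend it smoothly to $Z$, keeping it equal to $\phi'-m$ near $A'$. Now let $\rho=\sum_{j,k}\rho_j|g_{jk}|^2$, where $(\rho_j)$ is a partition of unity and the $g_{jk}$ are local generators of the ideal of $A$. Along $A$, the Levi form of $\rho$ is semipositive and its kernel is the tangent space of $A$. Adding a large multiple of $\rho$ therefore gives $\phi$.

(2) Apply (B) as above to $\xi+t\alpha$ with $t$ large. Restricting the current shows that this class is big on all subvarieties of $A$ not contained in $A'$, and this persists when $t$ increases. By Noetherian induction, a single $t$ works for all subvarieties of $Z$. Now use (1).
\end{proof}

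A divisor on a model of $V$ is \emph{exceptional} if its image in $V$ has codimension at least two.

\begin{lemma}\label{l-exc}
Let $\xi\in\BC(Z)$, and let $D$ be an exceptional divisor on a model $V'$ of a subvariety $V$. If $\xi+D$ is big on $V'$, then $\xi|_V$ is big. In particular $D$ is not big.
\end{lemma}
\begin{proof}
Write a K\"ahler current as $\xi+[D]+dd^cu\ge\omega$. Then $u$ defines a $\xi$-psh function on the normalization of $V$ outside an analytic set of codimension at least two. It extends across this set by \cite{GR56}. The pull-back $u'$ of the extension is quasi-psh on $V'$. It satisfies $\xi+dd^cu'\ge\omega$ outside a proper analytic subset, and hence everywhere.
\end{proof}

\subsection{Generalized pairs and contractions}
Let $(X,B+\bbeta)$ be a compact K\"ahler generalized klt pair, and write $K=[K_X+B+\bbeta_X]\in\BC(X)$. By definition, on a sufficiently high log resolution $\nu:Y\to X$ we have $\nu^*K=K_Y+B_Y+\bbeta_Y$, where $\bbeta_Y$ is nef, $B_Y$ has coefficients $<1$, and $\nu_*B_Y=B\ge0$. We choose $\nu$ so that there is an exceptional divisor $F\ge0$ with $-F$ relatively ample, whose support has simple normal crossings with that of $B_Y$. If $\omega$ is a K\"ahler class on $X$ and $0<\epsilon\ll1$, then $\Delta=B_Y+\epsilon F$ has coefficients $<1$ and
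\begin{equation}\label{e-pair}
\nu^*(K+\omega)-K_Y-\Delta=\bbeta_Y+\nu^*\omega-\epsilon F\quad\text{is K\"ahler.}
\end{equation}

The cone $\NA(X)\subset\BC(X)^*$ is the closed cone generated by closed positive currents of bidimension $(1,1)$. We use only the following properties of the contraction in Theorem \ref{t-main}, all of which are part of its definition in \cite{HLX26}:
\begin{itemize}
\item $f$ is a bimeromorphic morphism of normal varieties, and $\dim\BC(X)=\dim\BC(Z)+1$;
\item $\Gamma$ is a $K$-negative extremal ray of $\NA(X)$, and $f$ contracts exactly the curves whose classes lie in $\Gamma$.
\end{itemize}

\section{Seshadri constants and adjoint classes}

We first prove Theorem \ref{t-seshadri}. Fiberwise Monge--Amp\`ere equations were used to prove positivity of relative canonical classes in \cite{Sch12,Pau17}. Here we apply them to the family of one-point blow-ups of $V$, and the Monge--Amp\`ere energy plays the role of the determinant of a jet bundle.

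\begin{proof}[Proof of Theorem \ref{t-seshadri}]
Let $M$ be the blow-up of the diagonal in $V\times V$, with exceptional divisor $E$ and projections $p,q:M\to V$. The map $p$ is smooth, and its fiber $M_x$ is the blow-up of $V$ at $x$. The divisor $E$ is the bundle of lines in $T_V$. On it $p=q$, and $H=-E|_E$ satisfies $p_*H^{n-1}=1$ and $p_*H^n=K_V$. Since $q^*\omega^{n+1}=0$,
\begin{equation}\label{e-push}
-p_*(q^*\omega-E)^{n+1}=(p|_E)_*\sum_{k=0}^n(\omega+H)^k\omega^{n-k}=K_V+(n+1)\omega .
\end{equation}
Let $U$ be the set of points $x$ for which $\omega-E_x$ is K\"ahler. By (C), $V\setminus U$ is closed and locally pluripolar.

\medskip\noindent\emph{Step 1. The equation.}
Fix a K\"ahler form $\omega$ in the given class and a K\"ahler form $\kappa$ on $M$. Let $h=|s_E|^2$ for a smooth metric on $\OO(E)$, and write $dd^c\log h=[E]+\chi$. We choose the metric so that $\chi|_{E_x}\ge0$ for all $x$, and put $\theta_\tau=q^*\omega+\tau\chi$. Along $E$, the form $dd^ch$ is semipositive with kernel $T_E$. Replacing $h$ by $he^{-ah}$ with $a\gg0$ does not change $\chi|_{E_x}$, and it ensures that the restriction of $\theta_1$ to the fibers has a negative eigenvalue at every point of a neighborhood $N$ of $E$.

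Fix $\tau_0\in(0,1)$ so small that $[\theta_{\tau_0}]$ is K\"ahler on every fiber. Given $\epsilon>0$, put
\[\mu=h\,q^*\omega^n+\epsilon\kappa^n .\]
For $\tau\in[\tau_0,1]$, (A) gives a smooth function $\varphi_\tau$ on $p^{-1}(U)$ such that $\Omega_\tau=\theta_\tau+dd^c\varphi_\tau$ satisfies
\[\Omega_\tau>0\quad\text{and}\quad\Omega_\tau^n=e^{\varphi_\tau}\mu\qquad\text{on each fiber.}\]
We omit the index when $\tau=1$. Below, the positive constants $C_\epsilon$ are independent of $x$ and $\tau$, and the constants $C$ are also independent of $\epsilon$.

At a maximum point of $\varphi_\tau|_{M_x}$ we have $0<\Omega_\tau\le\theta_\tau$ along the fiber, and so $e^{\varphi_\tau}\mu\le\theta_\tau^n$. For $\tau=1$ this point lies outside $N$, where $h\,q^*\omega^n$ is uniformly positive on the fibers. Hence
\begin{equation}\label{e-sup}
\varphi_\tau\le C_\epsilon,\qquad\varphi\le C .
\end{equation}

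\medskip\noindent\emph{Step 2. We have $p_*\Omega^{n+1}\le C\epsilon\,\omega$ on $U$.}
It suffices to check this over a disc in $U$, with coordinate $z$. As $\Omega$ is positive on the fibers, completing the square gives $\Omega=\Omega'+c\,i\,dz\wedge d\bar z$, where $c$ is a real function and $\Omega'\ge0$ has rank $n$. The positive form $\sigma=e^\varphi\mu$ agrees with $\Omega'^n$ on the fibers, so
\[\Omega^{n+1}=(n+1)\,c\,i\,dz\wedge d\bar z\wedge\sigma\le(n+1)\,\Omega\wedge\sigma .\]
The inequality $e^udd^cu\le dd^ce^u$, for $u=\varphi+\log h$ and for $u=\varphi$, gives
\[he^\varphi\Omega\le he^\varphi q^*\omega+dd^c(he^\varphi),\qquad e^\varphi\Omega\le e^\varphi\theta+dd^ce^\varphi .\]
The first of these holds on $E$ by continuity. Multiply them by $q^*\omega^n$ and $\epsilon\kappa^n$ respectively, and add. Since $q^*\omega^{n+1}=0$, we get
\[\Omega\wedge\sigma\le dd^c\sigma+\epsilon e^\varphi\theta\wedge\kappa^n\le dd^c\sigma+C\epsilon\,\kappa^{n+1}.\]
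The function $p_*\sigma=\int_{M_x}\theta^n$ is constant, so $p_*dd^c\sigma=0$. The claim follows.

\medskip\noindent\emph{Step 3. The energy is bounded below.}
For $x\in U$ set
\[\mathcal E_\tau(x)=\sum_{j=0}^n\int_{M_x}\varphi_\tau\,\Omega_\tau^j\wedge\theta_\tau^{n-j},\qquad R_\tau=\sum_{j=0}^{n-1}\Omega_\tau^j\wedge\theta_\tau^{n-1-j}.\]
Differentiate in $\tau$ and integrate by parts, using $\dot\theta_\tau=\chi=dd^c\log h-[E]$:
\begin{align*}
\frac{\dot{\mathcal E}_\tau}{n+1}
&=\int_{M_x}\dot\varphi_\tau\,\Omega_\tau^n+\int_{M_x}\varphi_\tau\,\chi\wedge R_\tau\\
&=\int_{M_x}\dot\varphi_\tau\,\Omega_\tau^n+\int_{M_x}\log h\,(\Omega_\tau^n-\theta_\tau^n)-\int_{E_x}\varphi_\tau R_\tau .
\end{align*}
The first term is $\frac{d}{d\tau}\int_{M_x}e^{\varphi_\tau}\mu=\frac{d}{d\tau}\int_{M_x}\theta_\tau^n=-n\tau^{n-1}$. The second is at least $-C_\epsilon$, because $0<\Omega_\tau^n\le C_\epsilon\mu$ on $M_x$ and $\int_{M_x}|\log h|\,\kappa^n\le C$. The third is at least $-C_\epsilon$ by \eqref{e-sup}, because $R_\tau|_{E_x}$ is a positive measure of mass $n\tau^{n-1}$. Thus $\mathcal E\ge\mathcal E_{\tau_0}-C_\epsilon$. The function $\mathcal E_{\tau_0}$ is defined and smooth on all of $V$, so $\mathcal E$ is bounded below on $U$.

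\medskip\noindent\emph{Step 4. Conclusion.}
We have $dd^c\mathcal E=p_*\Omega^{n+1}-p_*\theta^{n+1}$. By Step 2,
\[-p_*\theta^{n+1}+C\epsilon\,\omega+dd^c(-\mathcal E)\ge0\quad\text{on }U.\]
By Step 3, $-\mathcal E$ is bounded above. It therefore extends across $V\setminus U$ as a quasi-psh function satisfying the same inequality. By \eqref{e-push}, $K_V+(n+1+C\epsilon)\omega$ is pseudo-effective. Now let $\epsilon\to0$.
\end{proof}

To make Seshadri constants large we use a variant of Demailly's mass concentration argument \cite{Dem93}.

\begin{lemma}\label{l-mass}
On a compact K\"ahler manifold $W$, let $\omega$ be a big class, $\alpha\ne0$ a nef class, and $E$ an effective divisor with $\alpha\cdot E=0$ in $H^4(W,\R)$. Then $\omega+t\alpha-E$ is big for $t\gg0$.
\end{lemma}
\begin{proof}
A big class is the sum of a K\"ahler class and a big class. So we may assume that $\omega$ is K\"ahler and prove only pseudo-effectivity. Let $n=\dim W$. Let $h=|s_E|^2$ for a smooth metric with curvature $\Theta$, and let $\kappa\ge\Theta$ be a K\"ahler form. For $\delta>0$, the function $\psi_\delta=\log(h+\delta)$ satisfies $dd^c\psi_\delta\ge-\frac{h}{h+\delta}\Theta\ge-\kappa$.

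Let $\omega_t$ be a K\"ahler form in $\omega+t\alpha$. Since $\alpha\cdot E=0$, the number
\[m=\int_W(\omega_t+\kappa)^n-\int_W(\omega_t+\kappa-\Theta)^n\]
does not depend on $t$. Since $\alpha$ is nef and non-zero, $\alpha\cdot\omega^{n-1}>0$. Hence $\int\omega_t^n>m$ for $t\gg0$, and we fix such a $t$.

As $\delta\to0$, the K\"ahler forms $\theta_\delta=\omega_t+\kappa+dd^c\psi_\delta$ converge to $\omega_t+\kappa-\Theta$ locally uniformly outside $E$. For a closed neighborhood $N$ of $E$, it follows that $\int_N\theta_\delta^n\to m+\int_N(\omega_t+\kappa-\Theta)^n$. Choose $N$ so small that this limit is less than $\int_W\omega_t^n$. For small $\delta$, (A) then gives a smooth $\varphi_\delta$ with $\sup\varphi_\delta=0$, $\omega_t+dd^c\varphi_\delta>0$, and
\[(\omega_t+dd^c\varphi_\delta)^n>\theta_\delta^n\quad\text{on }N.\]
At a maximum point of $\varphi_\delta-\psi_\delta$ we have $\omega_t+dd^c\varphi_\delta\le\theta_\delta$, so this point is not in $N$. Hence $\varphi_\delta\le\psi_\delta+C$, with $C$ independent of $\delta$. A subsequence converges in $L^1$ to an $\omega_t$-psh function $\varphi\le\log h+C$, and then $\omega_t+dd^c\varphi-[E]\ge0$.
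\end{proof}

\begin{corollary}\label{c-adjoint}
Let $\alpha$ be a nef class on a compact K\"ahler manifold $V$ of dimension $n\ge1$. Suppose that $\alpha$ is non-zero on every subvariety through some point $x$. Then for every K\"ahler class $\omega$, the class $K_V+\omega+t\alpha$ is pseudo-effective for $t\gg0$.
\end{corollary}
\begin{proof}
Consider $\xi=\frac{1}{n+1}\omega-E_x$ on the blow-up of $x$. It is K\"ahler on the subvarieties which are contained in $E_x$ or disjoint from $E_x$. On a model of any other subvariety, $\omega$ is big, $\alpha\ne0$ and $\alpha\cdot E_x=0$, so $\xi+t\alpha$ is big for $t\gg0$ by Lemma \ref{l-mass}. By Lemma \ref{l-glue}(2), $\xi+t\alpha$ is K\"ahler for $t\gg0$. Apply Theorem \ref{t-seshadri} to $\frac{1}{n+1}\omega+t\alpha$.
\end{proof}

\section{Subadjunction}

In this section $Z$ is a normal variety in Fujiki's class $\mathcal C$, and $\gamma,\alpha\in\BC(Z)$ with $\alpha$ nef.

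\begin{definition}
A \emph{$\gamma$-structure} on a subvariety $V\subset Z$ consists of a surjective morphism $g:Y\to V$ from a compact K\"ahler manifold and an snc $\R$-divisor $\Delta$ on $Y$, such that
\begin{enumerate}[label=(\alph*)]
\item $g^*\gamma-K_Y-\Delta$ is K\"ahler, and
\item every germ of $g_*\OO_Y(-\lfloor\Delta\rfloor)$, viewed as a meromorphic function near a fiber of $g$, is the pull-back of a holomorphic germ on $V$.
\end{enumerate}
It is \emph{klt along} a subvariety $V_0\subset V$ if every component $P$ of $\Delta$ with $g(P)\supset V_0$ has coefficient $<1$.
\end{definition}

By (a), a small rational perturbation of $-(K_Y+\Delta)$ is $g$-ample, so $g$ is projective. We may always replace $Y$ by a log resolution $\mu:Y'\to Y$ obtained by blowing up smooth centers. To do so, define $\Delta'$ by $K_{Y'}+\Delta'=\mu^*(K_Y+\Delta)+F$, where $F\ge0$ is small and exceptional and $-F$ is $\mu$-ample. Then (a) holds, and (b) holds because $\mu_*\Delta'=\Delta$. Each component of $\Delta'$ of coefficient $\ge1$ maps into such a component of $\Delta$, so the klt condition is also preserved.

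\begin{lemma}\label{l-subadj}
Suppose that $V$ has a $\gamma$-structure which is klt along some subvariety, and let $V'$ be a model of $V$. Then $\gamma-K_{V'}+D$ is big for some exceptional divisor $D\ge0$ on $V'$.
\end{lemma}
\begin{proof}
We may assume that $g$ lifts to $g':Y\to V'$. Let $\mathcal F=g'_*\OO_Y(-\lfloor\Delta\rfloor)$. No component of $\Delta$ of coefficient $\ge1$ dominates $V$, so the constant $1$ is a meromorphic section of $\mathcal F$. On the open set where $V'$ coincides with the normalization of $V$ we have $\mathcal F\subset\OO_{V'}$. To see this, extend a germ by zero over the other local branches of $V$ and apply (b). Hence $\mathcal F$ has rank one, and $\mathcal F^{**}=\OO(D-D')$ with $D,D'\ge0$ and $D$ exceptional.

Choose a K\"ahler form $\omega$ on $V'$ so small that $\gamma-K_Y-\Delta-\omega$ contains a K\"ahler form $\omega_Y$. The line bundle $L=-K_Y-\lfloor\Delta\rfloor$ has a singular metric with curvature $[\{\Delta\}]+\omega_Y+g'^*(\omega-\gamma)$, and its multiplier ideal is trivial. Since $g'_*(K_{Y/V'}\otimes L)=\mathcal F\otimes K_{V'}^{-1}$, (E) shows that $D-D'-K_{V'}+\gamma-\omega$ is pseudo-effective.
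\end{proof}

\begin{lemma}\label{l-cut}
Suppose that $V$ has a $\gamma$-structure which is klt along $V_0\subsetneq V$. Assume that either
\begin{enumerate}
\item $\alpha|_V$ is big, or
\item $\alpha|_V\ne0$ and $\alpha|_{V_0}=0$.
\end{enumerate}
Then for some $t\ge0$, a subvariety $V_1$ with $V_0\subset V_1\subsetneq V$ has a $(\gamma+t\alpha)$-structure which is klt along $V_0$.
\end{lemma}
\begin{proof}
Take a model $V'$ of $V$ containing a smooth prime divisor $E$ with image $V_0$. We may assume that $g$ lifts to $g':Y\to V'$. Choose an integer $m>0$ such that some prime divisor with image $V_0$ has coefficient $\ge1$ in $\Delta+mg'^*E$. Choose a K\"ahler class $\omega$ on $V'$ such that $\gamma-K_Y-\Delta-\omega$ is K\"ahler. Both conditions survive further blow-ups of $Y$.

For $t\gg0$, the class $\omega+t\alpha-mE$ is big on $V'$. This is clear in case (1). In case (2) it follows from Lemma \ref{l-mass}, since $\alpha|_E=0$. Apply (B) on $V'$ and pull back. After blowing up $Y$ we have
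\[\omega+t\alpha=\xi+G\quad\text{on }Y,\]
where $\xi$ is nef, $G\ge mg'^*E$ is an $\R$-divisor whose support does not dominate $V$, and the supports of $\Delta$ and $G$ together are snc.

Let $\lambda\in(0,1]$ be the least number such that $\Delta+\lambda G$ has a component $S$ of coefficient $1$ with $g(S)\supset V_0$. The class
\[\gamma+t\alpha-K_Y-(\Delta+\lambda G)=(\gamma-K_Y-\Delta-\omega)+(1-\lambda)(\omega+t\alpha)+\lambda\xi\]
is K\"ahler. If there are several such components, we keep one and lower the coefficients of the others slightly. We obtain $\Delta_1\ge\Delta$ such that $\gamma+t\alpha-K_Y-\Delta_1$ is K\"ahler, and $S$ is the only component of $\Delta_1$ of coefficient $\ge1$ whose image contains $V_0$.

Put $V_1=g(S)$ and $\Delta_S=(\Delta_1-S)|_S$. As $S$ is a component of $G$, we have $V_1\ne V$. For $(g|_S,\Delta_S)$, condition (a) holds by adjunction, and the klt condition holds by the choice of $\Delta_1$. By (D) we have $R^1g_*\OO_Y(-\lfloor\Delta_1\rfloor)=0$, so the restriction map
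\[g_*\OO_Y(S-\lfloor\Delta_1\rfloor)\longrightarrow g_*\OO_S(-\lfloor\Delta_S\rfloor)\]
is surjective. Since $S$ has coefficient $<1$ in $\Delta$, we have $S-\lfloor\Delta_1\rfloor\le-\lfloor\Delta\rfloor$. The germs on the left therefore come from holomorphic germs on $V$, which proves (b).
\end{proof}

\section{Proof of Theorem \ref{t-criterion}}

\begin{proof}[Proof of Theorem \ref{t-criterion}]
Put $\gamma=\alpha-\eta$. Since $Z$ is normal and $-\lfloor\Delta\rfloor$ is exceptional, $(\pi,\Delta)$ is a $\gamma$-structure on $Z$. It is klt along every subvariety. Given a subvariety $V_0$, we may therefore choose a minimal subvariety $V\supset V_0$ which has, for some $s\ge0$, a $(\gamma+s\alpha)$-structure klt along $V_0$. By Lemma \ref{l-cut}:
\begin{enumerate}
\item if $\alpha|_{V_0}$ is not big, then $\alpha|_V$ is not big;
\item if $\alpha|_{V_0}=0$, then $\alpha|_V=0$.
\end{enumerate}
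By Lemma \ref{l-subadj}, on a model $V'$ of $V$ there is an exceptional divisor $D$ such that
\begin{equation}\label{e-big}
(1+s)\alpha-\eta-K_{V'}+D\quad\text{is big.}
\end{equation}

We first show that $\alpha$ vanishes on some subvariety. Suppose not. As $\alpha$ is not K\"ahler, Lemma \ref{l-glue}(1) allows us to take $V_0$ with $\alpha|_{V_0}$ not big. Let $\omega$ be a K\"ahler class on $V'$ so small that \eqref{e-big} remains big after subtracting $\omega$. Corollary \ref{c-adjoint} applies at any point of the open set where $V'\to V$ is an isomorphism. Thus $K_{V'}+\omega+t\alpha$ is pseudo-effective for $t\gg0$. Adding these two classes and $\eta$, we find that $(1+s+t)\alpha+D$ is big. By Lemma \ref{l-exc}, $\alpha|_V$ is big, contrary to (1).

We now start again, taking $V_0$ with $\alpha|_{V_0}=0$. By (2) we have $\alpha|_V=0$, so $D-K_{V'}-\eta$ is big. In particular $D-K_{V'}$ is a big line bundle. Hence $V'$ is Moishezon and K\"ahler, and so projective. It follows that $V$ is covered by curves, all of them $\alpha$-trivial.

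It remains to find a rational curve of bounded degree. Let $A$ be a small ample $\Q$-divisor on $V'$ such that $D-A-K_{V'}-\eta$ is pseudo-effective. By Lemma \ref{l-exc}, $D-A$ is not pseudo-effective. By (F), it is negative on the general member $C'$ of a covering family of curves. Therefore $-K_{V'}\cdot C'>\eta\cdot C'\ge0$. On a projective manifold, numerical and homological equivalence agree for real $1$-cycles. So there is a nef $\R$-divisor $M$ with the same degree as $\eta$ on every curve. Take a point of $C'$ in the open set where $V'\to V$ is an isomorphism. By (F), it lies on a rational curve $R$ with $\eta\cdot R=M\cdot R\le2\dim V$. The image of $R$ in $Z$ is the required curve.
\end{proof}

\section{Proof of Theorem \ref{t-main}}

Recall that $K=[K_X+B+\bbeta_X]$. We first need a supporting class for $\Gamma$. Its existence is sometimes included in the definition of an extremal ray, and is otherwise deduced from the cone theorem. We derive it from Theorem \ref{t-criterion} by the usual convexity argument. This is the only place where the bound on $\eta\cdot C$ is used.

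\begin{lemma}\label{l-support}
Let $\Gamma$ be a $K$-negative extremal ray of $\NA(X)$. There is a K\"ahler class $\omega$ such that $\alpha=K+\omega$ is nef, vanishes on $\Gamma$, and is positive on $\NA(X)\setminus\Gamma$.
\end{lemma}
\begin{proof}
Fix a K\"ahler class $\omega_0$. The slice $Q=\{z\in\NA(X)\mid\omega_0\cdot z=1\}$ is compact and convex, and $\Gamma$ meets it in an extreme point $z_0$. A class which is non-negative on $Q$ is nef, by (C) applied on a model of $X$. A class which is positive on $Q$ is the sum of a nef class and a positive multiple of $\omega_0$, so it is K\"ahler by Lemma \ref{l-glue}(1).

Let $z\in Q$ be an exposed point with $K\cdot z<0$, so that some class $\alpha$ vanishes at $z$ and is positive on $Q\setminus\{z\}$. After multiplying $\alpha$ by a large number, $\omega=\alpha-K$ is positive on $Q$, and hence K\"ahler. It therefore suffices to show that $z_0$ is exposed.

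For $z$ and $\alpha$ as above, $\alpha$ is nef but not K\"ahler. By \eqref{e-pair} for $\omega/2$, Theorem \ref{t-criterion} applies on $X$ with $\eta=\omega/2$. So the ray through $z$ is spanned by a curve $C$ with $-K\cdot C=\omega\cdot C\le4\dim X$. Now fix $\delta>0$ with $K\cdot z_0<-\delta$. If $K\cdot z<-\delta$, then $\omega_0\cdot C\le4\dim X/\delta$. Curves of bounded degree have only finitely many classes, by compactness of the space of cycles of bounded volume \cite{Fjk78}. Thus a neighborhood of $z_0$ contains only finitely many exposed points. By Straszewicz's theorem \cite[Theorem 18.6]{Roc70}, every extreme point of $Q$ is a limit of exposed points. Hence $z_0$ is exposed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Hironaka's Chow lemma, $f$ is dominated by a projective modification of $Z$. It follows that every curve in $Z$ is the image of a curve in $X$. It also follows that $f$, which is not an isomorphism, contracts some curve. The class of this curve spans $\Gamma$.

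A pluriharmonic function near a fiber of $f$ is constant on the fiber. So near the fiber it is the real part of a unique holomorphic function which is real on the fiber, and this function descends to $Z$. Hence $f_*\mathcal H_X=\mathcal H_Z$, and $f^*:\BC(Z)\to\BC(X)$ is injective by the Leray spectral sequence. Its image is a hyperplane contained in $\Gamma^\perp$, and so it equals $\Gamma^\perp$.

The class $\alpha=K+\omega$ of Lemma \ref{l-support} is therefore of the form $f^*\alpha_Z$, with $\alpha_Z$ nef. If $C\subset Z$ is a curve and $\widetilde C\subset X$ is a curve mapping onto it, then $[\widetilde C]\notin\Gamma$, so $\alpha_Z\cdot C>0$. With $\nu$ and $\Delta$ as in \eqref{e-pair}, the hypotheses of Theorem \ref{t-criterion} hold for $\pi=f\circ\nu$, the class $\alpha_Z$ and $\eta=0$. As there is no $\alpha_Z$-trivial curve, $\alpha_Z$ is K\"ahler.
\end{proof}

\end{document}
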